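\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ceq}{\mathrm{ceq}}
\newcommand{\feq}{\mathrm{feq}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Rang}{\mathrm{Rang}}
\newcommand{\AGC}{\mathrm{AGC}}
\newcommand{\MGC}{\mathrm{MGC}}
\newcommand{\FGC}{\mathrm{FGC}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
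\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Universality: a short proof of a criterion for non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's criterion for the non-existence of a
universal model, in a regular cardinal, for an equivalence relation with a
family of choice functions. A single argument, using an explicit model, gives
the lower bounds by $\gb_\theta$ and $\gd_\theta$ and the result on Mahlo
cardinals. It also gives the version for filters, except for full guessing
along a filter containing all clubs. We show separately that in this case the
original statement is consistently false.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad On $T_{\ceq}$ and ladders (the main argument, and Mahlo cardinals)

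\noindent\S2\quad On club guessing (the criterion is read off from \S1)

\noindent\S3\quad On filters containing all clubs (a counterexample, not used in \S1 or \S2)

\section{Introduction}

For background on universal models and club guessing see the survey
\cite{Dz05}; the method goes back to Kojman and Shelah \cite{KS92}. The theory
$T_{\feq}$ of an indexed family of equivalence relations was studied in
\cite{Sh457}. Non-existence is proved there near a singular cardinal, and this
was extended to theories with the oak property in \cite{DS06}. In the other
direction, small universal families are consistent at successors of regular
cardinals, see \cite{Sh457}, \cite{DS04}.

In \cite{Sh1164} Shelah passed to the variant $T_{\ceq}$ and found an
obstruction coming from the bounding and dominating numbers of a regular
$\theta<\lambda$. His main theorem, \cite[Theorem 2.7]{Sh1164}, makes the
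following assertions. The notation is recalled below.

\begin{enumerate}
\item[$\boxplus$] Let $\lambda>\theta$ be regular.
\begin{enumerate}
\item[(1)] If $\AGC_D(\lambda,\theta)=\lambda$ for $D=[\theta]^\theta$, and
$\gb_\theta>\lambda$, then $\univ(\lambda)\ge\gb_\theta$. In particular there
is no universal model in $\lambda$.
\item[(1A)] The same holds with $\MGC$ in place of $\AGC$.
\item[(2)] If $\FGC(\lambda,\theta)=\lambda<\chi$, where $\chi=\gd_\theta$ or
$\chi\le\cf({}^\theta\theta,\le_D)$, then $\univ(\lambda)\ge\chi$.
\item[(3)] If $D$ is a uniform filter on $\theta$, the order
$({}^\theta\theta,<_D)$ is $(<\chi)$-directed, and
$\FGC_D(\lambda,\theta)=\lambda<\chi$, then $\univ(\lambda)\ge\chi$.
\end{enumerate}
\end{enumerate}

Part (1) is proved in \cite{Sh1164}, part (2) is sketched in Claim 2.17 there,
and the details of (1A), (2), (3) are postponed to a sequel.

We prove (1), (1A) and (2) as stated. We prove (3) for every filter which omits
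a club, and for all filters if $\FGC_D$ is replaced by $\AGC_D$ or $\MGC_D$.
We do not prove (3) as printed for the remaining filters, and this cannot be
done: \S3 gives a model of ZFC in which it fails.

The plan of the proof is Shelah's, and is already visible in
\cite[Claim 2.2]{Sh457}. One extracts few functions from the candidates for
universality, takes a function escaping all of them, and builds it into a new
model. The simplification lies in what has to be guessed about an embedding
$f$. In \cite{Sh1164} the pairs $(\beta,f(\beta))$ are guessed. This needs a
pairing function and a preliminary closure of the guessing family under an
auxiliary structure. The new model is then chosen subject to closure demands,
and compared with the candidates through clubs of $\theta$.

We guess only the values of $f$. A club already tells us in which interval the
preimage of a value lies, and that is enough if the choice functions of the new
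model are constant on intervals. The auxiliary apparatus disappears and the
model is given by one formula. The same argument also covers Mahlo cardinals,
which have a separate proof in \cite[Claim 1.5]{Sh1164}. Sections 1 and 2 use
no quoted results.

\begin{question}
The filter of \S3 is larger than the club filter. Does $\boxplus(3)$ hold for
the club filter itself?
\end{question}

\subsection{Preliminaries}

\begin{notation}
1) $\lambda$ is regular and uncountable, and $\theta<\lambda$ is infinite and
regular.

\noindent
2) $D$ is a non-empty upward closed subset of $[\theta]^\theta$. We write
$g<_Dh$ for $\{\eps:g(\eps)<h(\eps)\}\in D$, and similarly $g\le_Dh$.

\noindent
3) $\gb_\theta$ and $\gd_\theta$ are the least sizes of an unbounded and of a
cofinal subset of ${}^\theta\theta$ under eventual domination.

\noindent
4) A uniform filter $D$ \emph{omits a club} if for some club $e$ of $\theta$
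the set $X\setminus e$ is unbounded for every $X\in D$. Equivalently, $D$ and
the co-bounded sets do not generate all the clubs.
\end{notation}

\begin{definition}
1) A model of $T^0_{\ceq}$ consists of disjoint sets $P,Q$, an equivalence
relation $E$ on $Q$, and a function $F:Q\times P\to Q$. For each $c\in P$ the
value $F(a,c)$ lies in the class of $a$ and depends only on that class.
$T_{\ceq}$ is the model completion of $T^0_{\ceq}$.

\noindent
2) $\univ(\lambda)$ is the least size of a family of models of $T^0_{\ceq}$ of
cardinality $\lambda$ such that every model of cardinality $\lambda$ embeds
into one of them.
\end{definition}

Using $T_{\ceq}$ and elementary embeddings gives the same number. Indeed, an
infinite model of $T^0_{\ceq}$ extends to a model of $T_{\ceq}$ of the same
size, and embeddings between models of $T_{\ceq}$ are elementary.

\begin{definition}[{\cite[2.1]{Sh1164}}]\label{guess}
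Let $\bfU$ be a set of increasing continuous sequences
$\bar u=\langle u_\eps:\eps<\theta\rangle$ such that
$\eps\subseteq u_\eps\in[\lambda]^{<\theta}$, $u_\eps\cap\theta\in\theta$, and
$\sup(u_\eps)$ is strictly increasing in $\eps$. Let $\gB$ range over
structures with universe $\lambda$ and countable vocabulary, and let $\cl$
denote closure under the functions and constants of $\gB$.

\noindent
1) $\bfU$ \emph{medium $D$-guesses clubs} if for all $\gB$ and
$A\in[\lambda]^\lambda$ some $\bar u\in\bfU$ satisfies:
\begin{enumerate}
\item[$(\alpha)$] $\cl(u_\eps)\subseteq\sup(u_\eps)$ for every $\eps<\theta$,
\item[$(\beta)$] $\{\eps:A\cap u_{\eps+1}\not\subseteq\sup(u_\eps)\}\in D$.
\end{enumerate}

\noindent
2) $\bfU$ \emph{almost $D$-guesses clubs} if we can also demand that
$\bigcup_\eps u_\eps$ be closed under $\cl$.

\noindent
3) $\bfU$ \emph{fully $D$-guesses clubs} if $\theta>\aleph_0$ and for every
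$\gB$ some $\bar u\in\bfU$ satisfies $(\alpha)$,
$\gB\rest\sup(u_\eps)\prec\gB$ for all $\eps$, and
\begin{enumerate}
\item[$(\beta)'$] $\{\eps:\cl(u_\eps)=u_\eps\}\in D$.
\end{enumerate}

\noindent
4) $\MGC_D(\lambda,\theta)$, $\AGC_D(\lambda,\theta)$ and
$\FGC_D(\lambda,\theta)$ are the least sizes of a family as in 1), 2) and 3)
respectively. If $D$ is not mentioned, it is $\{\theta\}$.
\end{definition}

\section{On $T_{\ceq}$ and ladders}

We first isolate the part of the guessing that will be used.

\begin{definition}
1) A \emph{ladder} $L$ consists of a regular $\theta<\lambda$, a family
$D=D_L$ on $\theta$, and a sequence
$\langle(\delta_\eps,w_\eps):\eps<\theta\rangle$. The ordinals
$\delta_\eps<\lambda$ are strictly increasing, and $w_\eps$ is a subset of
$[\delta_\eps,\delta_{\eps+1})$ of size $<\theta$.

\noindent
2) A set $\cL$ of ladders is \emph{guessing} if for every club $C$ of $\lambda$
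and every $A\in[\lambda]^\lambda$ some $L\in\cL$ satisfies
\[
\{\delta_\eps:\eps<\theta\}\subseteq C
\quad\text{and}\quad
\{\eps:w_\eps\cap A\neq\emptyset\}\in D_L .
\]

\noindent
3) $\gd(D)$ is the least size of a set $H\subseteq{}^\theta\theta$ such that
for every $g\in{}^\theta\theta$ there is $h\in H$ with $g<_Dh$.
\end{definition}

\begin{observation}\label{numbers}
1) $\gd([\theta]^\theta)\ge\gb_\theta$.

\noindent
2) $\gd(\{\theta\})\ge\gd_\theta$, and
$\gd(\{\theta\})\ge\cf({}^\theta\theta,\le_D)$ for every $D$.

\noindent
3) If $D$ is a filter and $({}^\theta\theta,<_D)$ is $(<\chi)$-directed, then
$\gd(D)\ge\chi$.
\end{observation}

\begin{proof}
In 1) and 3), a smaller set $H$ has an upper bound $g$, eventually or modulo
$D$ respectively. Then no $h\in H$ exceeds $g$ on a set in the given family.
For 2), a set which dominates everywhere is cofinal in each of these orders.
\end{proof}

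\begin{theorem}\label{main}
Assume that $\chi>\lambda$, that $\cL$ is a guessing set of at most $\lambda$
ladders, and that $\gd(D_L)\ge\chi$ for every $L\in\cL$. Then
$\univ(\lambda)\ge\chi$.
\end{theorem}

\begin{proof}
Let $M_\alpha$, for $\alpha<\kappa$, be models with universe $\lambda$, where
$\kappa<\chi$. We find a model $N$ which embeds into none of them. Whenever a
ladder $L$ is under discussion, $\theta,\delta_\eps,w_\eps$ are its components
and $\delta=\sup_\eps\delta_\eps$.

For $L\in\cL$, $\alpha<\kappa$ and $d\in P^{M_\alpha}$ define
$h_{L,\alpha,d}:\theta\to\theta$ by
\[
h_{L,\alpha,d}(\eps)=\min\{\zeta<\theta:
F^{M_\alpha}(a,d)\notin[\delta_\zeta,\delta)
\text{ for all }a\in w_\eps\cap Q^{M_\alpha}\}.
\]
The minimum exists because $|w_\eps|<\theta$ and $\theta$ is regular. For a
given $L$ there are at most $\kappa+\lambda<\gd(D_L)$ such functions. So we can
choose $g_L\in{}^\theta\theta$ such that
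\begin{enumerate}
\item[$(*)_1$] there are no $\alpha,d$ with $g_L<_{D_L}h_{L,\alpha,d}$.
\end{enumerate}
Let $P^N=\cL$ and $Q^N=\lambda\times\lambda$. Two pairs are equivalent when
their first coordinates agree, and
\[
F^N((i,j),L)=
\begin{cases}
(i,\delta_{g_L(\eps)})&\text{if }\delta_\eps\le i<\delta_{\eps+1},\\
(i,0)&\text{if there is no such }\eps.
\end{cases}
\]
This is a model of $T^0_{\ceq}$ of cardinality $\lambda$.

Suppose that $f$ embeds $N$ into $M_\alpha$. As $f$ is one-to-one, there is a
club $C$ of $\lambda$ such that
\begin{enumerate}
\item[$(*)_2$] for $\gamma\in C$ and $i,j<\lambda$ we have
$f(i,j)<\gamma$ if and only if $i,j<\gamma$.
\end{enumerate}
Let $L\in\cL$ guess $C$ and $A=\{f(i,i):i<\lambda\}$, and put $d=f(L)$.
Consider any $\eps$ such that $w_\eps$ contains some $a=f(i,i)$. Then
$\delta_\eps\le a<\delta_{\eps+1}$, so $\delta_\eps\le i<\delta_{\eps+1}$ by
$(*)_2$. Using $(*)_2$ once more,
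\[
F^{M_\alpha}(a,d)=f\bigl(F^N((i,i),L)\bigr)=f(i,\delta_{g_L(\eps)})
\in[\delta_{g_L(\eps)},\delta).
\]
Hence $g_L(\eps)<h_{L,\alpha,d}(\eps)$. The set of these $\eps$ belongs to
$D_L$, which contradicts $(*)_1$.
\end{proof}

The ladders may have different lengths, so the result on Mahlo cardinals is a
special case. The next claim contains both parts of \cite[Claim 1.5]{Sh1164}.

\begin{claim}\label{mahlo}
Let $\chi\ge\lambda$. Let $\mathscr P$ be a family of at most $\lambda$ sets,
each a club of some regular uncountable $\theta<\lambda$ with
$\gd_\theta>\chi$. If every club of $\lambda$ includes a member of
$\mathscr P$, then $\univ(\lambda)>\chi$.
\end{claim}

\begin{proof}
Turn each member of $\mathscr P$ into a ladder: list it increasingly as
$\langle\delta_\eps:\eps<\theta\rangle$, and let
$w_\eps=[\delta_\eps,\delta_{\eps+1})$ and $D=\{\theta\}$. Given $C$ and $A$,
take a member consisting of points of $C$ which are limits of points of $A$.
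Then every $w_\eps$ meets $A$. Now apply \ref{main}, with $\chi^+$ for $\chi$,
and \ref{numbers}(2).
\end{proof}

\section{On club guessing}

It remains to turn the sequences of Definition \ref{guess} into ladders.

\begin{theorem}\label{criterion}
Let $\chi>\lambda$. Each of the following implies $\univ(\lambda)\ge\chi$.
\begin{enumerate}
\item[(a)] $\MGC_D(\lambda,\theta)\le\lambda$ and $\gd(D)\ge\chi$.
\item[(b)] $\FGC(\lambda,\theta)\le\lambda$ and $\gd(\{\theta\})\ge\chi$.
\item[(c)] $\FGC_D(\lambda,\theta)\le\lambda$, where $D$ is a uniform filter
which omits a club and $({}^\theta\theta,<_D)$ is $(<\chi)$-directed.
\end{enumerate}
\end{theorem}

\begin{remark}
Almost guessing implies medium guessing by definition, and enlarging $D$
preserves both. So, in view of \ref{numbers}:
\begin{enumerate}
\item[$\bullet$] case (a) with $D=[\theta]^\theta$ gives $\boxplus(1)$ and
$\boxplus(1\mathrm A)$;
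\item[$\bullet$] case (b) gives $\boxplus(2)$;
\item[$\bullet$] case (c) is $\boxplus(3)$ for filters omitting a club;
\item[$\bullet$] case (a) gives $\boxplus(3)$ for all uniform filters, with
$\AGC_D$ or $\MGC_D$ in place of $\FGC_D$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of \ref{criterion}]
Let $\bfU$ witness the guessing hypothesis, and for $\bar u\in\bfU$ write
$\delta_\eps=\sup(u_\eps)$. We attach one ladder to each $\bar u\in\bfU$ and
check the assumptions of \ref{main}.

Given a club $C$ and $A\in[\lambda]^\lambda$, let $\gB=(\lambda,0,s,t)$, where
\[
s(i)=\min(C\setminus(i+1)),\qquad t(i)=\min(A\setminus i).
\]
Let $\bar u\in\bfU$ guess $\gB$, and in case (a) also $A$. Then:
\begin{enumerate}
\item[$(*)_1$] $u_\eps\subseteq\delta_\eps\in C$ for every $\eps$.
\end{enumerate}
[Why? By $(\alpha)$ we have $0<\delta_\eps$, and $i<s(i)<\delta_\eps$ for
$i\in u_\eps$. So $\delta_\eps$ is a limit of points of $C$.]
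\begin{enumerate}
\item[$(*)_2$] If $\cl(u_\eps)=u_\eps$ and $\gamma<\delta_\eps$, then $A$ meets
$u_\eps\setminus\gamma$.
\end{enumerate}
[Why? Apply $t$ to a member of $u_\eps\setminus\gamma$.]

\smallskip\noindent
\underline{Cases (a) and (b)}: Use the ladder with points $\delta_\eps$, sets
$w_\eps=u_{\eps+1}\cap[\delta_\eps,\delta_{\eps+1})$, and family $D$ or
$\{\theta\}$ respectively. These ladders are guessing, by $(*)_1$ and $(\beta)$
in case (a), and by $(*)_1$ and $(*)_2$ in case (b).

\smallskip\noindent
\underline{Case (c)}: Let $e=\{e_\zeta:\zeta<\theta\}$, listed increasingly
with $e_0=0$, be a club omitted by $D$. Put $\pi(\eps)=\zeta$ when
$e_\zeta\le\eps<e_{\zeta+1}$. Use the ladder with points $\delta_{e_\zeta}$,
sets $w_\zeta=u_{e_{\zeta+1}}\cap[\delta_{e_\zeta},\delta_{e_{\zeta+1}})$, and
family
\[
D'=\{Z\subseteq\theta:\pi[X\setminus e]\subseteq Z\text{ for some }X\in D\}.
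\]
If $\eps\notin e$ and $\cl(u_\eps)=u_\eps$, then $A$ meets $w_{\pi(\eps)}$ by
$(*)_2$. So these ladders are guessing, by $(*)_1$ and $(\beta)'$.

To see that $\gd(D')\ge\chi$, let $H\subseteq{}^\theta\theta$ have size
$<\chi$. Choose $g$ with $h\circ\pi<_Dg$ for all $h\in H$, and let
$g'(\zeta)=\sup\{g(\eps):\pi(\eps)=\zeta\}$. For any $h\in H$ and $X\in D$ some
$\eps\in X\setminus e$ satisfies $h(\pi(\eps))<g(\eps)\le g'(\pi(\eps))$. Hence
$g'<_{D'}h$ fails for every $h\in H$.
\end{proof}

\section{On filters containing all clubs}

The proof of the criterion is complete. This section only shows that the
restriction on $D$ in \ref{criterion}(c) cannot be dropped.

\begin{theorem}\label{counter}
If ZFC is consistent, then so is ZFC with the following:
$\univ(\aleph_2)\le\aleph_3$, and there is a uniform filter $D$ on $\omega_1$,
containing all clubs, such that $\FGC_D(\aleph_2,\aleph_1)=\aleph_2$ and
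$({}^{\omega_1}\omega_1,<_D)$ is $(<\aleph_4)$-directed.
\end{theorem}

\begin{remark}
1) So $\boxplus(3)$ fails there for $\chi=\aleph_4$. By \ref{criterion}(a), the
implication from full to almost $D$-guessing stated in \cite[2.2(1)]{Sh1164}
also fails there. We have not used it.

\noindent
2) Embedding many models along the branches of one tree is the method of
\cite[\S4]{Sh457} and \cite{DS04}. The arrangement in rows and columns follows
\cite{BS89}, and the construction of a filter from Cohen functions follows
\cite{Ca88}. We give the details, since we need the three together.
\end{remark}

\begin{proof}[Proof of \ref{counter}]
Add $\aleph_4$ Cohen subsets of $\omega_2$ to a model of GCH. The resulting
model $V$ satisfies CH, $2^{\aleph_1}=\aleph_2$, $2^{\aleph_2}=\aleph_4$ and
$\diamondsuit(\{\delta<\omega_2:\cf(\delta)=\omega_1\})$. By the diamond there
are clubs $C_\delta\subseteq\delta\setminus\omega_1$ of order type $\omega_1$,
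for $\delta$ in a subset of $\omega_2$, such that every club of $\omega_2$
includes some $C_\delta$.

\medskip\noindent
\underline{Stage A: the forcing.}
Let $X=\omega_2\times\omega_1$ and $B={}^{<\omega_2}2\times\omega_1$; both have
size $\aleph_2$. The first coordinate of a point of $X$ is its \emph{level},
and that of a point of $B$ is its \emph{node}. Fix distinct
$\eta_\xi\in{}^{\omega_2}2$ for $\xi<\omega_4$. An \emph{algebra} is an
operation $n:X^2\to X$ such that the level of $n(x,y)$ is at most the larger of
the levels of $x$ and $y$.

A \emph{precondition} $p$ consists of partial functions
\[
c_\xi:\omega_1\to\omega_1,\qquad m_\alpha:B^2\to B,\qquad
f_{\alpha,\xi}:X\to B\qquad(\alpha<\omega_3,\ \xi<\omega_4),
\]
with countably many entries altogether, such that:
\begin{enumerate}
\item[$\bullet$] the node of $m_\alpha(a,b)$ is an initial segment of the node
of $a$ or of $b$;
\item[$\bullet$] $f_{\alpha,\xi}$ is one-to-one, and sends points of level $i$
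to points with node $\eta_\xi\rest i$.
\end{enumerate}
We call $\alpha$ a \emph{row} and $\xi$ a \emph{column}, and write $q\le p$ for
$q\supseteq p$. The restriction $p\rest(\alpha,\xi)$ keeps $c_\zeta$, $m_\beta$
and $f_{\beta,\zeta}$ for $\beta<\alpha$ and $\zeta<\xi$.

By induction on $\alpha\le\omega_3$ we define $\bbP_{\alpha,\xi}$ for
$\xi\le\omega_4$ and, when $\alpha<\omega_3$ and $\xi<\omega_4$, a
$\bbP_{\alpha,\xi}$-name $\dot n_{\alpha,\xi}$ for an algebra. A precondition
$p=p\rest(\alpha,\xi)$ belongs to $\bbP_{\alpha,\xi}$ if for all $\beta<\alpha$
and $\zeta<\xi$:
\begin{enumerate}
\item[$(\dagger)$] $p\rest(\beta,\zeta)$ is in $\bbP_{\beta,\zeta}$ and forces
that $\Dom(f_{\beta,\zeta})$ is closed under $\dot n_{\beta,\zeta}$, and that
for $x,y$ in this domain
$m_\beta(f_{\beta,\zeta}(x),f_{\beta,\zeta}(y))$ is defined and equals
$f_{\beta,\zeta}(\dot n_{\beta,\zeta}(x,y))$.
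\end{enumerate}
Write $\bbP_\alpha=\bbP_{\alpha,\omega_4}$,
$p\rest\alpha=p\rest(\alpha,\omega_4)$ and $\bbP=\bbP_{\omega_3}$. Restrictions
of conditions are conditions, and an induction on $\alpha$ gives:
\begin{enumerate}
\item[$(*)_1$] The union of a descending $\omega$-sequence in
$\bbP_{\alpha,\xi}$ belongs to $\bbP_{\alpha,\xi}$.
\end{enumerate}
We also have:
\begin{enumerate}
\item[$(*)_2$] Let $\alpha'\le\alpha$ and $\xi'\le\xi$. If
$p\in\bbP_{\alpha,\xi}$, $q\in\bbP_{\alpha',\xi'}$ and
$q\le p\rest(\alpha',\xi')$, then $p\cup q\in\bbP_{\alpha,\xi}$. Hence
$\bbP_{\alpha',\xi'}$ is a complete subforcing of $\bbP_{\alpha,\xi}$, with
restriction as the projection.
\end{enumerate}
[Why? Use induction on $\alpha$. For $\beta<\alpha'$ and $\zeta<\xi'$, demand
$(\dagger)$ is inherited from $q$. For other pairs $f_{\beta,\zeta}$ is that of
$p$, the function $m_\beta$ has only grown, and $(p\cup q)\rest(\beta,\zeta)$
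is a condition below $p\rest(\beta,\zeta)$ by the induction hypothesis.]

As $\aleph_4^{\aleph_2}=\aleph_4$, we can choose the names in row $\alpha$ so
that every nice $\bbP_{\alpha,\zeta}$-name of size $\le\aleph_2$ for an
algebra, with $\zeta<\omega_4$, is $\dot n_{\alpha,\xi}$ for some
$\xi\ge\zeta$.

\medskip\noindent
\underline{Stage B: extending conditions.}
\begin{enumerate}
\item[$(*)_3$] Let $s\in\bbP_\alpha$, and let
$m,\langle f_\xi:\xi<\omega_4\rangle$ be row $\alpha$ of a precondition. Assume:
\begin{enumerate}
\item[(i)] whenever $m(f_\xi(x),f_\xi(y))$ is defined, $s$ forces that
$f_\xi(\dot n_{\alpha,\xi}(x,y))$ is defined and equal to it;
\item[(ii)] $m$ is defined on $(\Rang f_\xi\cap\Rang f_\zeta)^2$ for
$\xi\ne\zeta$.
\end{enumerate}
Then some member of $\bbP_{\alpha+1}$ extends both $s$ and this row. We may
also put one given point of $X$ into the domain of one given $f_\xi$.
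\end{enumerate}
[Why? By $(*)_1$, extend $s$ to decide, for each of the countably many relevant
$\xi$, the subalgebra $(Y_\xi,n_\xi)$ of $\dot n_{\alpha,\xi}$ generated by the
required domain. By $(*)_2$, the restriction to $(\alpha,\xi)$ already decides
it. Extend each $f_\xi$ to $Y_\xi$, using points of $B$ with the prescribed
nodes which do not occur in the row, and never using such a point twice. Then
set $m(f_\xi(x),f_\xi(y))=f_\xi(n_\xi(x,y))$ for $x,y\in Y_\xi$. By (i) no old
value is changed, and by (ii) no pair receives two new values. The demand on
nodes holds because $n_\xi$ does not raise levels.]

Each row $\alpha$ of a condition $p$ satisfies (i) and (ii) with
$s=p\rest\alpha$. So by $(*)_2$ and $(*)_3$ the generic functions
$f_{\alpha,\xi}$ are total. By $(*)_2$, so are the generic $c_\xi$.

\begin{enumerate}
\item[$(*)_4$] $\bbP$ satisfies the $\aleph_2$-chain condition.
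\end{enumerate}
[Why? Take $\aleph_2$ conditions. By CH we may assume that the sets of rows,
columns and nodes occurring in them form a $\Delta$-system with root $R$. Let
$R^*$ consist of the initial segments of nodes in $R$, and the common initial
segments of $\eta_\xi$ and $\eta_\zeta$ for distinct columns $\xi,\zeta\in R$.
Then $|R^*|\le\aleph_1$. After discarding $\aleph_1$ conditions, every node of
$R^*$ occurring in a remaining condition is in $R$. At most $\aleph_1$ possible
entries have their row, column and nodes all in $R$. So by CH two remaining
conditions $p,q$ have the same entries of this kind.

First, $p\cup q$ is a precondition. If an entry of $p$ conflicted with an entry
of $q$, their rows, columns and nodes would all be in $R$; for the values of
$m_\alpha$ this is because their nodes would be in $R^*$. Both entries would
then belong to $p$, which is impossible.

Next, let $m,\langle f_\xi\rangle$ be row $\alpha$ of $p\cup q$, and let
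$s\in\bbP_\alpha$ extend $p\rest\alpha$ and $q\rest\alpha$. We check (i) and
(ii). Call a pair $x,y\in\Dom f_\xi$ \emph{mixed} unless both points lie in
$\Dom f^p_{\alpha,\xi}$ or both lie in $\Dom f^q_{\alpha,\xi}$. If the pair is
not mixed, then $m(f_\xi(x),f_\xi(y))$ is defined and $s$ forces the required
equation. If it is mixed, then $\alpha,\xi\in R$. Hence the nodes of $f_\xi(x)$
and $f_\xi(y)$ are outside $R$, one occurring only in $p$ and the other only in
$q$. So $m(f_\xi(x),f_\xi(y))$ is undefined, and (i) follows. A counterexample
to (ii) would come from mixed pairs for both $\xi$ and $\zeta$. Then
$\xi,\zeta\in R$, so its nodes would be in $R^*\setminus R$, which we excluded.

Finally we show by induction on $\alpha\le\omega_3$ that, for $\beta\le\alpha$,
each common extension of $p\rest\beta,q\rest\beta$ in $\bbP_\beta$ extends to a
common extension of $p\rest\alpha,q\rest\alpha$ in $\bbP_\alpha$. At successors
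use $(*)_3$, and at limits of countable cofinality use $(*)_1$. At other limits
the rows of $p$ and $q$ below $\alpha$ are bounded in $\alpha$. Starting from
$(p\cup q)\rest0$, we see that $p$ and $q$ are compatible.]

So $\bbP$ preserves cardinals and cofinalities. Let $G$ be generic, and put
$V_\xi=V[G\cap\bbP_{\omega_3,\xi}]$. By $(*)_4$, every algebra, and every
function from $\omega_1$ to $\omega_1$, has a nice name of size $\le\aleph_2$
over some $\bbP_{\alpha,\zeta}$ with $\alpha<\omega_3$ and $\zeta<\omega_4$.
From now on we work in $V[G]$.

\medskip\noindent
\underline{Stage C: $\univ(\aleph_2)\le\aleph_3$.}
Extend each generic $m_\alpha$ to a total operation on $B$. By the choice of
the names, every algebra embeds into some $(B,m_\alpha)$. Define $M_\alpha$ by
letting $P=B$ and $Q=B^2$, with pairs equivalent when their first coordinates
agree, and $F((a,b),c)=(a,m_\alpha(a,c))$.

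Let $N$ be a model of $T^0_{\ceq}$ of size $\aleph_2$, and extend $F^N$ to a
total operation $n$ on $N$. Write $N$ as an increasing continuous union of
$\omega_2$ sets closed under $n$, starting from $\emptyset$, with successive
differences of size $\aleph_1$. Taking these differences as levels shows that
$(N,n)$ is isomorphic to an algebra. So some $f$ embeds it into some
$(B,m_\alpha)$. Let $r$ select a representative of each $E^N$-class. Then the
map sending $c\in P^N$ to $f(c)$, and $a\in Q^N$ to $(f(r(a)),f(a))$, embeds
$N$ into $M_\alpha$.

\medskip\noindent
\underline{Stage D: the filter.}
For $g\in{}^{\omega_1}\omega_1\cap V_\xi$ let
$Y_{\xi,g}=\{\eps:g(\eps)<c_\xi(\eps)\}$. This set belongs to $V_{\xi+1}$.
\begin{enumerate}
\item[$(*)_5$] If $S\in V_\xi$ is a stationary subset of $\omega_1$, then
$S\cap Y_{\xi,g}$ is stationary.
\end{enumerate}
[Why? $V[G]$ is an extension of $V_\xi$ by
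$\mathbb Q=\{p\in\bbP:p\rest(\omega_3,\xi)\in G\}$. By $(*)_1$, and as no
$\omega$-sequences are added, $\mathbb Q$ is closed under unions of descending
$\omega$-sequences. Work in $V_\xi$, and let $p\in\mathbb Q$ and a name
$\dot C$ for a club of $\omega_1$ be given. Take a countable elementary
submodel $K$ of a large $H(\Theta)$, containing $p,\mathbb Q,\dot C$, with
$\delta=K\cap\omega_1\in S$. Let $p'$ be the union of a descending sequence in
$K\cap\mathbb Q$ which starts at $p$ and meets every dense set in $K$. Then
$p'$ forces $\delta\in\dot C$, and $\Dom(c_\xi^{p'})\subseteq\delta$. Add the
entry $c_\xi(\delta)=g(\delta)+1$. By $(*)_2$ the result is a condition, and it
is still in $\mathbb Q$. It forces $\delta\in\dot C\cap S\cap Y_{\xi,g}$.]

Two of these sets with the same $\xi$ intersect in a set of the same form. So,
applying $(*)_5$ in increasing order of $\xi$, every finite intersection of
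them is stationary. Hence together with the clubs they generate a uniform
filter $D$. Any family of fewer than $\aleph_4$ functions is included in one
$V_\xi$, and so is $<_D$-bounded by $c_\xi$.

\medskip\noindent
\underline{Stage E: full guessing.}
For each $C_\delta$, list it increasingly as
$\langle\gamma_\zeta:\zeta<\omega_1\rangle$, fix a bijection
$k:\omega_1\to\delta\setminus\omega_1$, and put
\[
u_\eps=\eps\cup\{\gamma_\zeta:\zeta<\omega(1+\eps)\}\cup
\bigl(k[\eps]\cap\gamma_{\omega(1+\eps)}\bigr).
\]
This sequence is increasing and continuous with union $\delta$. Also
$u_\eps\cap\omega_1=\eps$ and
$u_\eps\subseteq\sup(u_\eps)=\gamma_{\omega(1+\eps)}$.

Let $\gB$ be given. By $(*)_4$ every club of $\omega_2$ includes a club from
$V$, so some $C_\delta$ consists of ordinals $\gamma$ with
$\gB\rest\gamma\prec\gB$. The corresponding sequence satisfies $(\alpha)$ and
the elementarity demand of \ref{guess}(3). As $\delta$ is closed under $\cl$,
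so is $u_\eps$ for a club of $\eps$, which gives $(\beta)'$. Thus
$\FGC_D(\aleph_2,\aleph_1)\le\aleph_2$. Equality holds because fewer than
$\aleph_2$ sequences have bounded union, and so cannot guess a structure with a
constant above the bound.
\end{proof}

\end{document}
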